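\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\df}{\mathcal{D}(F)}
\newcommand{\bu}{\bar u}
\newcommand{\yd}{y^\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\umn}{u_{m,n}^{\alpha,\delta}}
\newcommand{\vmn}{v_{m,n}^{\alpha,\delta}}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title{Nearly optimal discretization of isotropic total variation regularization on the pixel grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

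\begin{abstract}
Total variation regularization is usually computed on square pixels. Summing the absolute differences between neighbouring pixels gives a functional that can be minimized by graph cuts, but its limit is anisotropic. We construct explicit weights between $1/6$ and $2$ on the edges of the planar grid for which the weighted sum approximates the isotropic total variation, from above and from below, with error $O(h\log(1/h))$ in the pixel size $h$. The estimate holds for all functions of bounded variation, and it preserves pointwise bounds and integer values. We also show that no uniformly positive and bounded weights can avoid a power of the logarithm. For the Rudin--Osher--Fatemi model we obtain the $L^2$ rate $(h\log(1/h))^{1/2}$ for all bounded data, with no regularity assumption on the dual solution. Up to the logarithm, no pixel method can do better. Convergence and convergence rates for nonlinear ill-posed problems follow as well.
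\end{abstract}

\section{Introduction}

Let $\Omega=(0,1)^2$, let $Y$ be a Hilbert space, and let $F:\df\subset L^1(\Omega)\to Y$ be a possibly nonlinear operator. We want to solve
\begin{equation}\label{eq}
F(u)=y
\end{equation}
from data $\yd$ with $\|\yd-y\|\le\delta$, using as penalty the isotropic total variation $\TV(u)=|Du|(\Omega)$. A solution $\bu$ of \eqref{eq} with least, finite total variation is called a \emph{$\TV$-minimizing solution}. The customary trial space is the space $X_n$ of functions which are constant on each of the $n^2$ square pixels of side $h=1/n$.

P\"oschl, Resmerita and Scherzer \cite{PRS} studied discretized regularization in nonseparable spaces such as $BV(\Omega)$. Their theory requires that every function can be approximated in the trial spaces together with the value of the penalty. As they point out, pixels meet this requirement only if the gradient is measured in the $\ell^1$ norm \cite{CKP}. For the isotropic penalty they turn to the triangulations of \cite{BL}, which depend on the function to be approximated. Hexagonal pixels \cite{KPRS} and periodic triangulations \cite{CIW} also have anisotropic limits, and so has every periodic choice of nonnegative weights of finite range \cite{CK}. Isotropy can be approached by enlarging the neighbourhoods \cite{BoK} or the period \cite{BrK}, or by using random point sets \cite{BrP}.

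Error estimates have mostly been derived for the Rudin--Osher--Fatemi (ROF) model \cite{ROF}, where $F$ is the identity. Since solutions jump, the best order one can expect in $L^2$ is $h^{1/2}$. It is attained for the $\ell^1$ total variation \cite{BNS}. In the isotropic case it is attained by Crouzeix--Raviart elements if the dual problem has a Lipschitz continuous solution \cite{CP}. This hypothesis can fail \cite{BTW}, and it was partly relaxed in \cite{BaK}. Without such a hypothesis, the published estimates known to us for finite differences and finite elements are of order $h^{1/4}$ or lower \cite{WL,Bar}.

In this work we keep the square pixels and the four nearest neighbours, and change only the weights. We consider
\begin{equation}\label{tvn}
\TV_n(u)=h\sum_e w(e)\,|[u]_e|,\qquad u\in X_n,
\end{equation}
where $e$ runs over the edges between two pixels and $[u]_e$ is the jump of $u$ across $e$. We give one explicit, nonperiodic family of weights, independent of $n$ and of the data, for which $\TV_n$ and $\TV$ approximate each other up to $O(h\log(1/h))$ on all of $BV(\Omega)$ (Theorem \ref{main}). This gives the optimal order for the ROF model, up to a logarithm, for all bounded data (Theorem \ref{rof}). To our knowledge this was not known for any local discretization of the isotropic model. A power of the logarithm in Theorem \ref{main} is unavoidable (Theorem \ref{lower}). We do not determine the best power, and our results are confined to the plane.

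The construction builds on two earlier ideas. Burago and Ivanov \cite{BI} produced the Euclidean norm from layers with equidistributed weights, on a graph which is not planar. Christ, P\'alv\"olgyi and Stojakovi\'c \cite{CPS} obtained nearly straight lattice paths by ordering the diagonals of the grid according to the van der Corput sequence. Weights on the planar grid with asymptotically Euclidean distances were given in \cite{Cai}. An estimate for distances is not enough here, however. A polygon within distance $h$ of a circle has at least of the order of $h^{-1/2}$ sides, so an error of one pixel per side adds up to $h^{1/2}$. We show that the errors telescope to a term controlled by the total curvature, and that this term is paid for by pulling the curve taut. The lower bound adapts Roth's method from discrepancy theory \cite{Roth}; see \cite{CKNT} for a related obstruction for digital rays.

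Section \ref{s:reg} defines the weights, states the approximation theorem, and derives convergence and rates for regularized solutions of \eqref{eq}. Section \ref{s:rof} treats denoising. The approximation theorem and the lower bound are proved in Section \ref{s:bv}. Section \ref{s:water} applies the results to ground water filtration.

\section{The case of weighted pixel grids}\label{s:reg}

\subsection{The weights and the main assumptions}

For $k\in\Z$ let $k_m=\lfloor k/2^m\rfloor \bmod 2$, and let $r_k=\sum_{m\ge0}k_m2^{-m-1}\in[0,1]$ be the van der Corput sequence. Put
\[
\varphi(z)=\frac{z}{\sqrt{2+2z^2}},\qquad r_k^+=\varphi\Big(\frac{1+r_k}{2}\Big),\qquad r_k^-=\varphi\Big(\frac{r_k}{2}\Big),
\]
and define two sequences with values in $[-1/2,1/2]$ by
\begin{align*}
(f_{4k},f_{4k+1},f_{4k+2},f_{4k+3})&=(r_k^+,\,-r_k^+,\,r_k^-,\,-r_k^-),\\
(g_{4k},g_{4k+1},g_{4k+2},g_{4k+3})&=(r_k^+,\,r_k^-,\,-r_k^+,\,-r_k^-).
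\end{align*}
We use the diagonal coordinates $s=x_1+x_2$ and $t=x_1-x_2$. The midpoint of an edge $e$ of the lattice $\Z^2$ has $(s,t)=(i+\frac12,j+\frac12)$ with integers $i,j$. The sum $i+j$ is even for horizontal edges and odd for vertical ones. We set
\begin{equation}\label{weights}
w(e)=1+(-1)^{i+j}(f_i+g_j),
\end{equation}
and in \eqref{tvn} we give the pixel edge $he$ the weight of $e$.

These weights satisfy
\begin{equation}\label{bounds}
1/6\le w(e)\le 2 .
\end{equation}
The upper bound is clear. If one of $f_i,g_j$ is of the form $\pm r_k^-$, then $w(e)\ge 1/2-\varphi(1/2)=1/2-1/\sqrt{10}>1/6$. Otherwise $j$ is even and $(-1)^if_i\ge0$, so $w(e)\ge1/2$. In particular $\TV(u)\le6\TV_n(u)$ on $X_n$.

Throughout, $n\ge2$ and $\eps_n=(\log n)/n$. Our main result is the following.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following properties.
\begin{itemize}
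\item[(i)] For every $u\in BV(\Omega)$ there exists $v\in X_n$ such that
\[
\|v-u\|_{L^1}\le C\eps_n\TV(u),\qquad \TV_n(v)\le(1+C\eps_n)\TV(u).
\]
\item[(ii)] For every $u\in X_n$ there exists $v\in BV(\Omega)$ such that
\[
\|v-u\|_{L^1}\le C\eps_n\TV_n(u),\qquad \TV(v)\le(1+C\eps_n)\TV_n(u).
\]
\end{itemize}
In both cases $v$ takes its values between the essential infimum and the essential supremum of $u$, and $v$ is integer valued if $u$ is.
\end{theorem}

The proof is given in Section \ref{s:bv}. We first draw the consequences for \eqref{eq}, allowing for approximations $F_m$ of the operator.

\begin{assumption}\label{ass}
\begin{enumerate}
\item The set $\df$ consists of all $u\in L^1(\Omega)$ with $c_1\le u\le c_2$, or of all integer valued such functions. Equation \eqref{eq} has a solution in $\df\cap BV(\Omega)$.
\item For some $\kappa\in(0,1]$ and $c_F>0$ one has $\|F(u)-F(v)\|\le c_F\|u-v\|_{L^1}^\kappa$ on $\df$.
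\item The operators $F_m:\df\to Y$ are continuous, and there are $\rho_m\to0$ such that $\|F_m(u)-F(u)\|\le\rho_m(1+\TV(u))$ on $\df\cap BV(\Omega)$.
\end{enumerate}
\end{assumption}

\subsection{Well-posedness and convergence}

Under Assumption \ref{ass}, a $\TV$-minimizing solution $\bu$ exists by compactness in $BV(\Omega)$. The discrete problem
\begin{equation}\label{reg}
\min\big\{\|F_m(u)-\yd\|^2+\alpha\TV_n(u)\big\}\quad\text{subject to }u\in\df\cap X_n
\end{equation}
has a minimizer $\umn$, because its admissible set is compact. Let $\vmn\in\df$ be the function associated with $\umn$ by Theorem \ref{main}(ii), and put
\[
\sigma=\delta+\rho_m+\eps_n^\kappa .
\]
In this section we assume $\sigma\le1$, and constants may depend on $c_F$ and $\TV(\bu)$.

\begin{theorem}\label{conv}
Let Assumption \ref{ass} hold. Consider a sequence of parameters with $\delta\to0$, $m,n\to\infty$, $\alpha\to0$ and $\sigma^2/\alpha\to0$. Along a subsequence, $\umn$ and $\vmn$ converge in $L^1(\Omega)$ to a $\TV$-minimizing solution $\tilde u$, and both $\TV_n(\umn)$ and $\TV(\vmn)$ converge to $\TV(\tilde u)$. If that solution is unique, the whole sequence converges.
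\end{theorem}

\begin{proof}
Write $u=\umn$, $v=\vmn$ and $r=\|F_m(u)-\yd\|$. The approximation $\bu_n$ of $\bu$ from Theorem \ref{main}(i) is admissible in \eqref{reg} and satisfies $\|F_m(\bu_n)-\yd\|\le C\sigma$. Hence
\begin{equation}\label{basic}
r^2+\alpha\TV_n(u)\le C\sigma^2+\alpha\big(\TV(\bu)+C\eps_n\big).
\end{equation}
Thus $r\to0$ and $\limsup\TV_n(u)\le\TV(\bu)$. Since $\TV_n(u)$ is bounded, Theorem \ref{main}(ii) gives
\begin{equation}\label{transfer}
\|v-u\|_{L^1}\le C\eps_n,\qquad \TV(v)\le\TV_n(u)+C\eps_n,\qquad\|F(v)-y\|\le r+C\sigma.
\end{equation}
A subsequence of the functions $v$ therefore converges in $L^1(\Omega)$ to a solution $\tilde u$ of \eqref{eq}. Along it,
\[
\TV(\bu)\le\TV(\tilde u)\le\liminf\TV(v)\le\limsup\TV_n(u)\le\TV(\bu).
\]
This applies to every subsequence, and all assertions follow.
\end{proof}

\subsection{Convergence rates}

We express the smoothness of $\bu$ by a variational inequality, as in \cite{HKPS}. \emph{There exist $\beta\ge0$ and a functional $\mathcal E\ge0$ such that}
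\begin{equation}\label{vi}
\mathcal E(u)\le\TV(u)-\TV(\bu)+\beta\|F(u)-F(\bu)\|\quad\text{for all }u\in\df\cap BV(\Omega).
\end{equation}
If the source and nonlinearity conditions of \cite{PRS} hold on $\df$, then \eqref{vi} holds with $\mathcal E$ a positive multiple of the Bregman distance to $\bu$.

\begin{theorem}\label{rates}
Let Assumption \ref{ass} and \eqref{vi} hold, and choose $\alpha\sim\sigma$. Then $\|\umn-\vmn\|_{L^1}=O(\eps_n)$ and
\[
\mathcal E(\vmn)+\|F(\umn)-y\|+|\TV_n(\umn)-\TV(\bu)|=O(\delta+\rho_m+\eps_n^\kappa).
\]
\end{theorem}

\begin{proof}
We keep the previous notation. By \eqref{basic}, $\TV_n(u)\le\TV(\bu)+C\sigma$, so \eqref{transfer} is valid. Together with \eqref{vi} it yields
\[
0\le\mathcal E(v)\le\TV_n(u)-\TV(\bu)+\beta r+C\sigma .
\]
Inserting this into \eqref{basic} gives $r^2+\alpha\mathcal E(v)\le C\sigma^2+\alpha\beta r$. Hence $r$ and $\mathcal E(v)$ are $O(\sigma)$, and the last display provides the lower bound for $\TV_n(u)$.
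\end{proof}

\section{The case of denoising}\label{s:rof}

For $y\in L^\infty(\Omega)$ and $\alpha>0$ let $u$ and $u_n$ be the minimizers of
\[
J(v)=\|v-y\|_{L^2}^2+\alpha\TV(v),\qquad J_n(v)=\|v-y\|_{L^2}^2+\alpha\TV_n(v)
\]
over $BV(\Omega)$ and $X_n$, respectively. Since $\TV_n$ is the total variation of a weighted graph, $u_n$ can be computed by parametric maximum flow \cite{CD}.

\begin{theorem}\label{rof}
Let $y$ take its values in an interval of length $M$. Then, with an absolute constant $C$,
\[
\|u_n-u\|_{L^2}^2+|J_n(u_n)-J(u)|\le CM^2\Big(1+\frac M\alpha\Big)\frac{\log n}{n}.
\]
\end{theorem}

\begin{proof}
By truncation, $u$ and $u_n$ take their values in the same interval as $y$. Comparison with a constant shows that $\TV(u)$ and $\TV_n(u_n)$ are at most $M^2/\alpha$. On functions with values in this interval, the data term is Lipschitz in $L^1$ with constant $2M$. Let $v_n$ be associated with $u$ by Theorem \ref{main}(i), and $v$ with $u_n$ by Theorem \ref{main}(ii). With $\eta=CM^2(1+M/\alpha)\eps_n$ we obtain
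\[
J(u)\le J(v)\le J_n(u_n)+\eta\le J_n(v_n)+\eta\le J(u)+2\eta .
\]
This proves the estimate for the energies. Strong convexity gives $\|v-u\|_{L^2}^2\le J(v)-J(u)\le2\eta$. Finally, $\|v-u_n\|_{L^2}^2\le M\|v-u_n\|_{L^1}\le C\eta$.
\end{proof}

\begin{remark}
The order $h^{1/2}$ cannot be improved by any method with values in $X_n$. Let $\alpha=1/8$, let $\xi\in[1/4,3/4]$ be the midpoint of a pixel column, and let $y=\chi_{\{x_1<\xi\}}$. Then $u$ equals $1-\alpha/(2\xi)$ for $x_1<\xi$ and $\alpha/(2-2\xi)$ for $x_1>\xi$. The jump is at least $1/2$, so the $L^2$ distance from $u$ to $X_n$ is at least $h^{1/2}/4$.
\end{remark}

\begin{example}
The chain of inequalities above does not use convexity. Let $G$ be any functional on measurable subsets of $\Omega$ which is Lipschitz with respect to the area of the symmetric difference. Then the minimum of $G(E)+\TV(\chi_E)$ over all sets and the minimum of $G(A)+\TV_n(\chi_A)$ over unions of pixels differ by $O(h\log(1/h))$.
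\end{example}

\section{Approximation in the space of bounded variation functions}\label{s:bv}

In this section we rescale so that the pixels are unit squares in $Q=[0,n]^2$. We write $P(E)$ for the perimeter of $E$ in the interior of $Q$. A \emph{pixel set} $A$ is a union of pixels, and $P_w(A)$ is the total weight of its boundary edges in the interior of $Q$. The length of a polygonal curve $\gamma$ is $|\gamma|$. The weight $w(\Gamma)$ of a lattice path $\Gamma$ is the sum of the weights of its steps. By \eqref{bounds}, $|\Gamma|\le6w(\Gamma)$.

\subsection{Lattice paths}

The first lemma replaces the linear functions $\nu\cdot x$, which calibrate straight lines, by discrete calibrations. The essential point is their Lipschitz dependence on the direction.

\begin{lemma}\label{cal}
There are an absolute constant $C_0\ge2$ and functions $b_\nu(x)=\nu\cdot x+\psi_\nu(x)$ on $\Z^2$, for $\nu\in\R^2$ with $|\nu|\le1$, such that the following holds with $L=C_0\log n$.
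\begin{itemize}
\item[(a)] $|b_\nu(x')-b_\nu(x)|\le w(e)$ for every edge $e=\{x,x'\}$.
\item[(b)] Any $x,x'\in\Z^2$ are joined by a lattice path $\Gamma$, monotone in both coordinates, such that $w(\Gamma)=b_\nu(x')-b_\nu(x)$ for some unit vector $\nu$.
\item[(c)] $\psi_0=0$, and $|\psi_\nu(x)-\psi_\mu(x)|\le L|\nu-\mu|$ for $x\in Q\cap\Z^2$.
\end{itemize}
\end{lemma}

\begin{proof}
For a sequence $c$ define $S[c]$ by $S[c](0)=0$ and $S[c](k+1)-S[c](k)=c_k$. The sums $S[f]$ and $S[g]$ are bounded by $1$. For $|p|\le1/2$ let $q=(1/2-p^2)^{1/2}$. The vectors $(q+p,q-p)$ and $(q+p,p-q)$ run through the unit vectors of the first and the fourth quadrant. With $s,t$ the diagonal coordinates of $x$, put
\begin{align*}
b_{(q+p,\,q-p)}(x)&=pt+S[1-|f-p|](s)+S[g](t),\\
b_{(q+p,\,p-q)}(x)&=ps+S[1-|g-p|](t)+S[f](s).
\end{align*}
For $p=1/2$ both expressions equal $x_1+S[f](s)+S[g](t)$. For $p=-1/2$ they equal $\pm(x_2-S[f](s)+S[g](t))$. Hence the rule $b_{r\nu}=rb_\nu$, $-1\le r\le1$, extends the definition consistently to the unit disc. The reflection $x_2\mapsto-x_2$ interchanges the two formulas and the roles of $f$ and $g$ in \eqref{weights}. It therefore suffices to discuss the first formula.

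The step from $x$ to $x+e_1$ has weight $w=1+f_s+g_t$, and the step to $x+e_2$ has weight $w'=1-f_s-g_{t-1}$. A direct computation gives
\begin{equation}\label{steps}
b_\nu(x+e_1)-b_\nu(x)=w-2(f_s-p)_+,\qquad b_\nu(x+e_2)-b_\nu(x)=w'-2(p-f_s)_+ .
\end{equation}
Since $|p|$ and all $|g_j|$ are at most $1/2$, we have $(f_s-p)_+\le w$ and $(p-f_s)_+\le w'$. This proves (a).

For (b), let $x'-x=(k,l)$ with $k,l\ge0$. A monotone path from $x$ to $x'$ takes one step from each of the diagonals $s(x)\le i<s(x')$. Take the horizontal steps at $k$ indices with the smallest values $f_i$, and the vertical steps at the others. Choose $p\in[-1/2,1/2]$ with $f_i\le p$ on the first group and $f_i\ge p$ on the second. By \eqref{steps}, $b_\nu$ increases by exactly the weight in every step. The other quadrants follow by reflection and by reversing the path.

For (c) we show that every set $I$ of at most $2n$ consecutive integers satisfies
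\begin{equation}\label{disc}
\Big|\#\{i\in I:f_i\le p\}-\tfrac12(1+p/q)\,\#I\Big|\le C\log n ,
\end{equation}
and likewise for $g$. Up to six indices, $I$ consists of groups $\{4k,\dots,4k+3\}$. On such a group both sequences take the values $\varphi(\pm r_k/2)$ and $\varphi(\pm(1+r_k)/2)$. Each of these is at most $p$ precisely when $r_k$ lies in a certain subinterval of $[0,1]$. Since $\varphi^{-1}(p)=p/q$, the lengths of the four subintervals add up to $2(1+p/q)$. The range of $k$ splits into $O(\log n)$ blocks of the form $j2^m\le k<(j+1)2^m$. On a block the numbers $r_k$ are equally spaced with gap $2^{-m}$. So the number of them in a subinterval differs from $2^m$ times its length by at most one. This proves \eqref{disc}.

Now $\nu\cdot x=pt+qs$, and thus $\psi_\nu(x)=S[1-q-|f-p|](s)+S[g](t)$. This is a Lipschitz function of $p$, and almost everywhere
\[
\partial_p\psi_\nu(x)=S[\,p/q-\operatorname{sign}(p-f)\,](s).
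\]
By \eqref{disc} the derivative is $O(\log n)$ for $x\in Q$. At $p=1/2$ we have $|\psi_\nu(x)|\le2$. Since $p=(\nu_1-\nu_2)/2$, the map $\nu\mapsto\psi_\nu(x)$ has supremum and Lipschitz constant $O(\log n)$ on each quarter circle, hence on the circle. Its homogeneous extension satisfies (c).
\end{proof}

\subsection{Polygonal curves}

We denote by $d_F(\gamma,\gamma')$ the Fr\'echet distance of two polygonal curves. It is the infimum of $\max_\tau|\gamma(\tau)-\gamma'(\tau)|$ over piecewise affine parametrizations on $[0,1]$, pauses being allowed, and it satisfies the triangle inequality. The next lemma is the duality formula for the taut string.

\begin{lemma}\label{taut}
Let $\gamma$ be a polygonal curve with vertices $x_0,\dots,x_N\in Q$, and let $K>0$. There are a polygonal curve $\tilde\gamma$ in $Q$ with the same end points and vectors $\nu_1,\dots,\nu_N$ in the closed unit disc such that $d_F(\gamma,\tilde\gamma)\le K$ and
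\begin{equation}\label{dual}
|\tilde\gamma|+KT=\sum_{i=1}^N\nu_i\cdot(x_i-x_{i-1}),\qquad\text{where }T=\sum_{i=1}^{N-1}|\nu_{i+1}-\nu_i| .
\end{equation}
The sum of the turning angles of $\tilde\gamma$ is at most $\pi T/2$.
\end{lemma}

\begin{proof}
Consider $\sum_i\nu_i\cdot(\tilde x_i-\tilde x_{i-1})$ for $|\nu_i|\le1$, $|\tilde x_i-x_i|\le K$, $\tilde x_0=x_0$ and $\tilde x_N=x_N$. Its maximum over the $\nu_i$ is the length of the polygon with vertices $\tilde x_i$. By summation by parts, its minimum over the $\tilde x_i$ is the right hand side of \eqref{dual} minus $KT$. The minimax theorem provides a saddle point, and hence \eqref{dual}. Projection onto $Q$ preserves the constraints and does not increase length, so we may take $\tilde x_i\in Q$. At a saddle point, $\nu_i$ is the unit tangent of the $i$-th side whenever that side is not degenerate. The angle between two unit vectors is at most $\pi/2$ times their distance, which gives the last assertion.
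\end{proof}

By \emph{rounding} a point we mean replacing each coordinate $x_i$ by $\lfloor x_i+1/2\rfloor$.

\begin{lemma}\label{curves}
\begin{itemize}
\item[(i)] For every polygonal curve $\gamma$ in $Q$ there is a lattice path $\Gamma$ in $Q$, joining the rounded end points of $\gamma$, with $w(\Gamma)\le|\gamma|+12L$ and $d_F(\gamma,\Gamma)\le33L$.
\item[(ii)] For every lattice path $\Gamma$ in $Q$ there is a polygonal curve $\gamma$ in $Q$ with the same end points, $|\gamma|\le w(\Gamma)+2L$ and $d_F(\gamma,\Gamma)\le L$.
\end{itemize}
\end{lemma}

\begin{proof}
(ii) Apply Lemma \ref{taut} with $K=L$ to the successive lattice points $x_0,\dots,x_N$ of $\Gamma$, and call the resulting curve $\gamma$. By Lemma \ref{cal}(a), (c) and summation by parts,
\[
w(\Gamma)\ge\sum_{i=1}^N\big(b_{\nu_i}(x_i)-b_{\nu_i}(x_{i-1})\big)\ge\sum_{i=1}^N\nu_i\cdot(x_i-x_{i-1})-LT-2L=|\gamma|-2L .
\]

(i) Apply Lemma \ref{taut} with $K=22L$. Since $7\pi<22$, the total turning angle $\Theta$ of $\tilde\gamma$ satisfies
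\begin{equation}\label{gain}
|\tilde\gamma|+14L\Theta\le|\gamma| .
\end{equation}
We traverse $\tilde\gamma$ and pause at each corner while the unit tangent $\mu$ turns continuously along a shortest arc. The length covered and the angle turned are then continuous functions of the parameter. We can therefore cut the parameter interval into consecutive pieces $k=1,\dots,M$, with lengths $a_k$ and turning angles $\theta_k$, such that
\[
a_k\theta_k=L\quad(k<M),\qquad a_M\theta_M\le L .
\]
There are finitely many pieces because $a_k+\theta_k\ge2\sqrt L$ for $k<M$. Let $z_k$ and $\mu_k$, $0\le k\le M$, be the position and the tangent at the cuts, including both ends. Let $v_k$ be the rounding of $z_k$. Join $v_{k-1}$ to $v_k$ by the path $\Gamma_k$ of Lemma \ref{cal}(b), which stays in $Q$, and let $\Gamma$ be the concatenation of these paths.

\emph{The weight of $\Gamma$.} The functions $\Psi_k(\mu)=\psi_\mu(v_k)+\mu\cdot(v_k-z_k)$ on the unit disc are $2L$-Lipschitz and bounded by $2L$. Fix $k$ and let $\nu$ be the unit vector belonging to $\Gamma_k$. Then
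\[
w(\Gamma_k)=\nu\cdot(z_k-z_{k-1})+\Psi_k(\nu)-\Psi_{k-1}(\nu).
\]
Put $\xi=(|\nu-\mu_k|-\theta_k)_+$. On the $k$-th piece $|\mu-\mu_k|\le\theta_k$, hence $|\nu-\mu|\ge\xi$. Integrating $\nu\cdot\mu=1-|\nu-\mu|^2/2$ with respect to arc length gives $\nu\cdot(z_k-z_{k-1})\le a_k-a_k\xi^2/2$. Moreover $|\nu-\mu_k|\le\xi+\theta_k$ and $|\nu-\mu_{k-1}|\le\xi+2\theta_k$. Therefore
\[
w(\Gamma_k)\le a_k+\Psi_k(\mu_k)-\Psi_{k-1}(\mu_{k-1})+6L\theta_k+\big(4L\xi-a_k\xi^2/2\big).
\]
For $k<M$ the last bracket is at most $8L^2/a_k=8L\theta_k$. For $k=M$ it is at most $8L$, since $\xi\le2$. The terms with $\Psi_k$ telescope, and we obtain $w(\Gamma)\le|\tilde\gamma|+14L\Theta+12L$. By \eqref{gain} this is the desired bound.

\emph{The distance to $\gamma$.} At arc length $\rho$, the $k$-th piece of $\tilde\gamma$ is within $a_k\theta_k\le L$ of $z_{k-1}+\rho\mu_k$. Its Fr\'echet distance to the segment $[v_{k-1},v_k]$ is thus at most $2L+1\le3L$. Next let $x=v_{k-1}+\rho\mu'$, $|\mu'|=1$, be a lattice point of $\Gamma_k$. By Lemma \ref{cal}(a) and (b), the weight of $\Gamma_k$ up to $x$ equals the increment of $b_\nu$ and is at least the increment of $b_{\mu'}$. By (c),
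\[
\tfrac12\rho|\mu'-\nu|^2=\rho(1-\mu'\cdot\nu)\le2L|\mu'-\nu| ,
\]
so that $|x-v_{k-1}-\rho\nu|\le4L$. Since $\rho$ increases along the monotone path $\Gamma_k$, this path is within Fr\'echet distance $4L$ of a segment starting at $v_{k-1}$, and hence within $8L$ of $[v_{k-1},v_k]$. Altogether $d_F(\gamma,\Gamma)\le(22+3+8)L$.
\end{proof}

A set may have many short boundary components, so the additive errors must still be removed. Call a polygonal curve in $Q$ \emph{admissible} if it is closed or has both end points on $\partial Q$. We assign to it a \emph{type}: either ``closed'', or a pair of sides of $Q$ containing its initial and its terminal point.

\begin{lemma}\label{adm}
For every admissible curve $\gamma$ there is a lattice path $\Gamma$ of the same type with $w(\Gamma)\le(1+12L/n)|\gamma|$. For every admissible lattice path $\Gamma$ there is a polygonal curve $\gamma$ of the same type with $|\gamma|\le(1+12L/n)w(\Gamma)$. In both cases $d_F(\gamma,\Gamma)\le57L$.
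\end{lemma}

\begin{proof}
Rounding preserves types. If the type is a pair of opposite sides, then $|\gamma|\ge n$, respectively $w(\Gamma)\ge n/6$, and Lemma \ref{curves} suffices.

For the other types we contract the polygonal curve. Let $z$ be the common corner if the type consists of two adjacent sides, and the initial point of $\gamma$ otherwise. Then $\gamma$ lies within distance $2|\gamma|$ of $z$. Given $K>0$, the homothety with centre $z$ and ratio $(1-K/|\gamma|)_+$ maps $\gamma$ to a curve in $Q$ of the same type and of length $(|\gamma|-K)_+$. It moves the points of $\gamma$ by at most $2K$.

For the first assertion, contract with $K=12L$ and apply Lemma \ref{curves}(i). If the contracted curve is a point, take instead the constant path at its rounding. For the second assertion, apply Lemma \ref{curves}(ii) and then contract with $K=2L$.
\end{proof}

\subsection{Sets and functions}

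To a curve $\gamma$ we attach the vector measure $N_\gamma$ on the interior of $Q$ given by $\langle N_\gamma,z\rangle=\int\det(\dot\gamma,z(\gamma))\,d\tau$. Its total mass is at most $|\gamma|$.

\begin{lemma}\label{area}
Let $\gamma,\gamma'$ be admissible curves of the same type with $d_F(\gamma,\gamma')<K$. There is an integer valued function $\phi$ with $D\phi=N_\gamma-N_{\gamma'}$ in the interior of $Q$ and $\|\phi\|_{L^1}\le K(|\gamma|+|\gamma'|)/2$.
\end{lemma}

\begin{proof}
Choose parametrizations with $|\gamma-\gamma'|\le K$ and put $H(\tau,r)=(1-r)\gamma(\tau)+r\gamma'(\tau)$ on $[0,1]^2$. Let $\phi(x)$ be the sum of the signs of $\det DH$ over $H^{-1}(x)$. By the area formula, $\|\phi\|_{L^1}\le\iint|\det DH|\le K(|\gamma|+|\gamma'|)/2$. The segments $H(0,\cdot)$ and $H(1,\cdot)$ coincide or lie in $\partial Q$. For a smooth field $z$ with compact support in the interior of $Q$, Stokes' theorem and the area formula therefore give
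\[
\langle N_\gamma-N_{\gamma'},z\rangle=-\iint(\dv z)(H)\det DH\,d\tau\,dr=-\int\phi\,\dv z\,dx .\qedhere
\]
\end{proof}

\begin{proposition}\label{sets}
There is an absolute constant $C$ such that the following holds with $K=C\log n$.
\begin{itemize}
\item[(i)] For every set $E\subset Q$ of finite perimeter there is a pixel set $A$ with $|A\sd E|\le KP(E)$ and $P_w(A)\le(1+K/n)P(E)$.
\item[(ii)] For every pixel set $A$ there is a set $E\subset Q$ with $|A\sd E|\le KP_w(A)$ and $P(E)\le(1+K/n)P_w(A)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) First let $E$ be polygonal, and orient its boundary so that $E$ lies to the left. At each vertex in the interior of $Q$, as many boundary segments arrive as leave. The boundary thus splits into admissible curves $\gamma_j$ with $D\chi_E=\sum_jN_{\gamma_j}$ and $P(E)=\sum_j|\gamma_j|$. Let $\Gamma_j$ be the lattice paths of Lemma \ref{adm}. Lemma \ref{area} gives an integer valued function $v$ with $Dv=\sum_jN_{\Gamma_j}$ and
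\[
\|v-\chi_E\|_{L^1}\le29L\sum_j\big(|\gamma_j|+6w(\Gamma_j)\big)\le CL\,P(E),
\]
where we used that $L/n$ is bounded. The function $v$ is constant on each pixel, and its jump across an edge is at most the number of times the paths $\Gamma_j$ use that edge. Truncating $v$ at $0$ and $1$ increases neither the jumps nor the distance to $\chi_E$. Hence $A=\{v\ge1\}$ satisfies $|A\sd E|\le CL\,P(E)$ and $P_w(A)\le\sum_jw(\Gamma_j)\le(1+12L/n)P(E)$.

For general $E$, choose continuous piecewise affine functions $u_k\to\chi_E$ in $L^1$ with $\int|\nabla u_k|\to P(E)$. By the coarea formula \cite{AFP} and Fatou's lemma, there is $\tau\in(0,1)$ with $\liminf_kP(\{u_k>\tau\})\le P(E)$. These level sets are polygonal and converge to $E$ in measure. Since there are only finitely many pixel sets, the assertion passes to the limit.

(ii) Split the boundary of $A$ in the same way into admissible lattice paths $\Gamma_j$ with $\sum_jw(\Gamma_j)=P_w(A)$. Lemmas \ref{adm} and \ref{area} give curves $\gamma_j$ and an integer valued $v$ with $Dv=\sum_jN_{\gamma_j}$ and $\|v-\chi_A\|_{L^1}\le CL\,P_w(A)$. The set $E=\{v\ge1\}$ has perimeter at most $\sum_j|\gamma_j|$ and is as required.
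\end{proof}

We can now pass from sets to functions.

\begin{proof}[Proof of Theorem \ref{main}]
(i) Enumerate the pixel sets. For almost every $\tau$ the set $E_\tau=\{u>\tau\}$ has finite perimeter. Let $A_\tau$ be the first pixel set which satisfies Proposition \ref{sets}(i) for $E_\tau$. This choice is measurable in $\tau$. Define
\[
v=\int_\R\big(\chi_{A_\tau}-\chi_{(-\infty,0)}(\tau)\big)\,d\tau .
\]
The same formula with $E_\tau$ in place of $A_\tau$ represents $u$. Hence
\[
\|v-u\|_{L^1}\le\int_\R|A_\tau\sd E_\tau|\,d\tau,\qquad\sum_ew(e)|[v]_e|\le\int_\R P_w(A_\tau)\,d\tau .
\]
The coarea formula $|Du|=\int P(E_\tau)\,d\tau$ and rescaling to $\Omega$ give both estimates. If $E_\tau$ is null or of full measure, then $A_\tau=E_\tau$ up to a null set, so $v$ obeys the same pointwise bounds as $u$. If $u$ is integer valued, then $A_\tau$ is constant between consecutive integers, so $v$ is integer valued.

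(ii) Argue in the same way with Proposition \ref{sets}(ii). Here $u$ has finitely many level sets, and $\sum_ew(e)|[u]_e|=\int P_w(\{u>\tau\})\,d\tau$.
\end{proof}

\subsection{The logarithmic factor}

We now allow arbitrary weights, which may depend on $n$. The following result shows that Theorem \ref{main} cannot hold with $1/n$ in place of $\eps_n$.

\begin{theorem}\label{lower}
For every $c_0\in(0,1)$ there are $c,\vartheta>0$ with the following property. If weights with $c_0\le w\le1/c_0$ satisfy both assertions of Proposition \ref{sets} for some $K\ge1$, then $K\ge c(\log n)^\vartheta$.
\end{theorem}

We use Burkholder's inequality \cite{Bur}: the square function $\mathcal S$ of a martingale $(Z_j)$ satisfies $\mathbb P(\mathcal S>\mu)\le C\mu^{-1}\sup_j\mathbb E|Z_j|$ with an absolute constant $C$.

\begin{proof}
Constants in this proof depend only on $c_0$. We may assume that $n$ is large and $K\le\log n$. Let $\ell=2^J$ be the largest power of two with $\ell^5\le n$. Group the pixel columns, from the left, into strips of $5\ell$ columns. Call a strip \emph{free} if its number is even and the following strip is contained in $Q$.

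Let $\lambda(x_1)=a+sx_1$ be a random line, with $(a,s)$ uniformly distributed in $[n/4,n/2]\times[0,1/4]$, and let $E_\lambda\subset Q$ be the region below it. Let $A^0_\lambda$ be the first pixel set, in a fixed enumeration, which satisfies assertion (i) for $E_\lambda$. Let $A_\lambda$ minimize $P_w$ among the pixel sets that agree with $A_\lambda^0$ outside the free strips. To break ties, number the pixels and take the minimizer for which the sum of $2^j$ over the numbers $j$ of its pixels is least.

If $A_\lambda$ and $A_{\lambda'}$ agree on two columns of a free strip, then they agree between these columns. Indeed, exchanging the parts in between produces competitors for the two problems, and it preserves both the sum of the two energies and the sum of the two tie breaking values.

\emph{Step 1: $|A_\lambda\sd E_\lambda|\le CKn$.} We have $P_w(A_\lambda)\le P_w(A^0_\lambda)\le P(E_\lambda)+2K\le3n$, so both sets have at most $Cn$ boundary edges. Each pixel of $A_\lambda\sd A_\lambda^0$ has one of these edges in its row within distance $5\ell$. Hence $|A_\lambda\sd A^0_\lambda|\le C\ell n$. Assertion (ii) for $A_\lambda$ provides a set $E$ with
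\[
|E\sd A_\lambda|\le3Kn,\qquad P(E)\le P(E_\lambda)+5K,\qquad|E\sd E_\lambda|\le C\ell n .
\]
Let $\nu_0$ be the inner unit normal of $E_\lambda$, let $e$ be a unit tangent of the line, and let $\nu$ be the inner normal of $E$. Put $r=\sqrt{\ell n}$ and $\zeta=\min\{1,\dist(\cdot,\partial Q)/r\}$. Integration by parts gives
\[
\int\zeta\,\nu_0\cdot dD\chi_E\ge\int\zeta\,\nu_0\cdot dD\chi_{E_\lambda}-\frac{|E\sd E_\lambda|}{r}\ge P(E_\lambda)-Cr .
\]
Since $(\nu\cdot e)^2\le2(1-\zeta\,\nu\cdot\nu_0)$, it follows that $\int(\nu\cdot e)^2\,d|D\chi_E|\le Cr$. By the Cauchy--Schwarz inequality, the variation of $\chi_E$ in the direction $e$ is at most $C\sqrt{nr}\le Cn/\ell$.

Translate the lower half of each free strip by $5\ell(1,s)$ and the upper half by $-5\ell(1,s)$. The images lie in $Q$ and outside the free strips, and the translations preserve the region below the line. The area of $E\sd E_\lambda$ inside the free strips is therefore at most twice its area outside them, plus $C\ell\cdot n/\ell$. Outside them $A_\lambda=A^0_\lambda$, so the latter area is at most $5Kn$. This proves Step 1.

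\emph{Step 2: most columns have few possible contents.} Let $m(t)$ be the area of $A_\lambda\sd E_\lambda$ in column $t$, and let $k(t)$ be the number of horizontal boundary edges of $A_\lambda$ in that column. Then $\sum_t(m(t)/K+k(t))\le Cn$. We fix a free strip, with columns renumbered $1,\dots,5\ell$, for which
\begin{equation}\label{strip}
\mathbb E\sum_{t=1}^{5\ell}\big(m(t)/K+k(t)\big)\le C\ell .
\end{equation}
Call a column $t$ with $\ell<t\le4\ell$ \emph{good} if $k(t)\le B$ and the mean of $m$ is at most $BK$ on every interval of columns of the strip that contains $t$. By \eqref{strip} and the Hardy--Littlewood maximal inequality, we can fix an integer $B=B(c_0)$ such that the expected number of these columns which are not good is at most $\ell/16$.

We claim that, in a good column, $A_\lambda$ agrees with $E_\lambda$ on all pixels whose centres have vertical distance more than $D=C_1K$ from the line, if $C_1$ is large enough. Suppose that such a pixel above the line belongs to $A_\lambda$; the other case is treated with the complement. Let $U_\rho$ be the intersection of $Q$ with the square of $(2\rho+1)^2$ pixels centred at it, and put $V(\rho)=|A_\lambda\cap U_\rho|$. For $\rho\le R=\lfloor D/2\rfloor$, the set $U_\rho$ lies in the strip and above the line. Comparison with $A_\lambda\setminus U_\rho$ shows, for $\rho<R$, that $A_\lambda$ has at most $c_0^{-2}(V(\rho+1)-V(\rho))$ boundary edges in the interior of $U_\rho$. By the relative isoperimetric inequality,
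\[
V(\rho)\ge|U_\rho|/2\qquad\text{or}\qquad V(\rho+1)\ge V(\rho)+c\sqrt{V(\rho)} .
\]
Since $V(0)=1$, induction gives $V(R)\ge cR^2$. The mean of $m$ over the $2R+1$ columns of $U_R$ is then at least $cR$. For large $C_1$ this contradicts goodness, and the claim follows.

The content of a good column is thus determined by at most $B$ edges within distance $D+1$ of the line. Given the integer part of the height of the line at the middle of the column, there are at most $(CK)^B$ possibilities.

\emph{Step 3: an error on every scale.} Choose $t_0$ uniformly in $\{\ell+1,\dots,2\ell\}$, independently of $\lambda$, and subdivide $I_0=\{t_0+1,\dots,t_0+\ell\}$ dyadically. Let $\Delta(t)$ be the area of $A_\lambda$ in column $t$ minus that of $E_\lambda$. For a dyadic interval $I$ of $k\ge2$ columns, let $d_I$ be the mean of $\Delta$ on the right half of $I$ minus its mean on the left half. Then
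\[
d_I=D_I-sk/2,
\]
where $D_I$ depends only on the part of $A_\lambda$ in the columns of $I$.

Fix the position of $I$ within $I_0$. With probability at least $7/8$, both columns adjacent to $I$ are good. For fixed $t_0$, let $h_-,h_+$ be the heights of the line at the middles of these two columns, so that $h_+-h_-=s(k+1)$. The pair $(h_-,h_+)$ is uniformly distributed in a parallelogram of area $n(k+1)/16$, which meets at most $Cnk$ unit lattice squares. Within one such square, the lines for which both columns are good produce at most $CK^{2B}$ values of $D_I$, by Step 2 and the exchange property. For each value, the condition $|d_I|\le\eta$ confines $h_+-h_-$ to an interval of length at most $6\eta$. The probability that both columns are good and $|d_I|\le\eta$ is therefore at most $C\eta K^{2B}$. With $\eta=cK^{-2B}$ and $c$ small we conclude that
\[
\mathbb P(|d_I|>\eta)\ge3/4 .
\]

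Finally choose $t$ uniformly in $I_0$. By Markov's inequality, with probability at least $1/2$, at least half of the $J$ dyadic intervals $I\ni t$ with $k\ge2$ satisfy $|d_I|>\eta$. The dyadic means of $\Delta$ form a martingale with differences $\pm d_I/2$, and $\mathbb E|\Delta(t)|\le CK$ by \eqref{strip}. Burkholder's inequality, applied for fixed $\lambda,t_0$ and then averaged, gives $1/2\le CK/(\eta\sqrt J)$. Hence $J\le CK^{4B+2}$. Since $J\ge c\log n$, the theorem holds with $\vartheta=1/(4B+2)$.
\end{proof}

\section{Ground water filtration in the plane}\label{s:water}

We consider the recovery of the coefficient $a$ in
\[
-\dv(a\nabla u)=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
where $f\in L^2(\Omega)$ is known. Let $\df=\{a:c_1\le a\le c_2\}$ with $c_1>0$, and let $F(a)=u(a)\in Y=H^1_0(\Omega)$. There is $p>2$ such that $\nabla u(a)$ is bounded in $L^p$, uniformly on $\df$ \cite{Gro}. Hence, with $\kappa=1/2-1/p$,
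\[
\|\nabla(u(a)-u(a'))\|_{L^2}\le c_1^{-1}\|(a-a')\nabla u(a')\|_{L^2}\le C\|a-a'\|_{L^1}^\kappa .
\]

Let $F_m(a)$ be the Galerkin approximation of $u(a)$ in nested finite element spaces with dense union. The operators $F_m$ are continuous and uniformly bounded. By C\'ea's lemma they converge to $F$ uniformly on every $L^1$ compact subset of $\df$, in particular on the sublevel sets of $\TV$. Thus
\[
\rho_m=\sup_{a\in\df\cap BV(\Omega)}\frac{\|F_m(a)-F(a)\|}{1+\TV(a)}\longrightarrow0 .
\]
If the data come from a coefficient of bounded variation, Assumption \ref{ass} holds. By Theorem \ref{conv}, the pixel coefficients computed from \eqref{reg} then approximate a coefficient of least isotropic total variation. The same is true for integer valued coefficients, which describe media with finitely many phases.

Suppose in addition that $\xi=\nabla u(\bar a)\cdot\nabla\omega$ is a subgradient of $\TV$ on $\df$ at a $\TV$-minimizing solution $\bar a$, for some $\omega\in H^1_0(\Omega)$. Source conditions of this kind were used in \cite{HQ}. The weak form of the equation gives
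\[
\int_\Omega\xi\,(a-\bar a)\,dx=-\int_\Omega a\,\nabla\big(u(a)-u(\bar a)\big)\cdot\nabla\omega\,dx .
\]
So \eqref{vi} holds with $\beta=c_2\|\nabla\omega\|_{L^2}$ and with $\mathcal E$ the Bregman distance defined by $\xi$. Theorem \ref{rates} then yields the rate $O(\delta+\rho_m+(h\log(1/h))^\kappa)$.

\end{document}
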